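\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\bad}{\operatorname{bad}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Density of robust non-hyperbolic transitivity]
{Density of robustly non-hyperbolic transitive symplectic dynamics}
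\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near the product of a symplectic mixing basic set with the identity of a
closed symplectic manifold $M$, we prove that the invariant lamination is
robustly topologically mixing for an open and $C^\infty$-dense set of
symplectomorphisms. An open and dense set of Hamiltonian perturbations has,
in addition, robust homoclinic tangencies of all codimensions
$0<c\leq \dim M/2$.
\end{abstract}

\maketitle

\section{Introduction}

With more than two degrees of freedom, KAM tori do not separate the energy
levels, and orbits may drift between them~\cite{Ar64}. A basic model for
this drift is the product of a horseshoe with a slow symplectic map of a
manifold $M$. The product has an invariant lamination by copies of $M$, and
one expects a typical perturbation to be transitive on it. Using the
blenders of~\cite{BD96}, Nassiri and Pujals~\cite{NP12} found perturbations
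for which the lamination is robustly transitive, when the second factor is
integrable. Barrientos and Raibekas~\cite{BR18} treated the product of a
horseshoe on sufficiently many symbols with the identity. They built an arc
of perturbations along which the lamination is robustly transitive and
contains a $C^2$-robust homoclinic tangency of a prescribed codimension
$c\leq\dim M/2$. Here we prove, for closed $M$, that these properties are
open and dense in a whole neighborhood of the product (for the tangencies,
among Hamiltonian perturbations). There is no condition on the number of
symbols, and all the codimensions occur together.

The closest result on typical perturbations is due to Paradela~\cite{Pa26}.
He assumes that the second factor has a non-degenerate elliptic point,
together with domination and pinching conditions depending on $\dim M$. For
an open and dense set of real-analytic directions of perturbation he obtains
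a mixing lamination up to a size that depends on the direction. This does
not give density in a neighborhood. Blenders with two-dimensional center
were obtained in~\cite{GP25,LT}. When the first factor is Anosov, density of
robust transitivity is a case of the topological version of the Pugh--Shub
conjecture, see~\cite{KN10}. In that setting, $C^r$-density of accessibility
is known for two-dimensional fibers~\cite{HS17} and, in the
volume-preserving class, under strong pinching~\cite{LZ22}. Those results
give transitivity for conservative perturbations only, and do not apply over
a Cantor set.

Let $N$ and $M$ be symplectic manifolds, with $M$ closed, connected and of
dimension $2m\geq2$, and let $\omega$ be the product form. Let $F$ be a
symplectomorphism of $N$ with an infinite, topologically mixing, locally
maximal hyperbolic set $\Lambda$. Fix a compact isolating neighborhood $U$
and $\lambda<1$ bounding $\|DF|E^s\|$ and $\|DF^{-1}|E^u\|$. Let $G$ be a
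symplectomorphism of $M$ such that
\begin{equation}\label{eq:dom}
 \lambda\,\max\{\|DG\|,\|DG^{-1}\|\}^{\kappa}<1 ,
\end{equation}
where $\kappa$ is a large absolute constant. The case of~\cite{BR18} is
$G=\id$, for which \eqref{eq:dom} always holds. For $g$ in a small
$C^1$-neighborhood $\UU$ of $f_0=F\times G$, the set
\[
 \Delta_g=\bigcap_{n\in\mathbb Z}g^n(U\times M)
\]
is homeomorphic to $\Lambda\times M$. We write $\UU^r$ for the set of
$C^r$-symplectomorphisms in $\UU$, with the topology of $C^r$-convergence on
compact sets.

\begin{mainthm}\label{thmA}
There is a $C^1$-neighborhood $\UU$ of $f_0$ with the following property.
For every $2\leq r\leq\infty$ there is a $C^1$-open and $C^r$-dense set of
$g\in\UU^r$ such that every diffeomorphism $g'$ sufficiently $C^1$-close to
$g$, symplectic or not, is topologically mixing on $\Delta_{g'}$.
\end{mainthm}

If $F$ is an Anosov map of a closed connected manifold, then
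$\Delta_g=N\times M$. In that case $C^1$-robustly transitive diffeomorphisms
are $C^r$-dense in $\UU^r$.

A transitive hyperbolic set $\Gamma$ has a \emph{homoclinic tangency of
codimension $c$} at $Y$ if there are $P,Q\in\Gamma$ with
\[
 Y\in W^u(P)\cap W^s(Q),\qquad \dim\big(T_YW^u(P)\cap T_YW^s(Q)\big)=c .
\]
We call a periodic point \emph{elliptic} if its eigenvalues are simple and
of modulus one. For nearby loops $\sigma,\sigma'$, let
$\mathrm A(\sigma,\sigma')$ be the symplectic area of a thin annulus between
them. We say that $g\in\UU^r$ is \emph{exact} if
$\mathrm A(f_0\sigma,g\sigma)=0$ for every loop $\sigma$ in a fiber
$\{x\}\times M$, $x\in\Lambda$. Small Hamiltonian perturbations of $f_0$ are
exact, and every $g\in\UU^r$ is exact if $H^1(M;\mathbb R)=0$.

\begin{mainthm}\label{thmB}
Assume that either
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item $G=\id$, and $\mathscr V^r$ is the set of exact elements of $\UU^r$, or
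\item $G$ has an elliptic periodic point, and $\mathscr V^r=\UU^r$.
\end{enumerate}
If $\UU$ is small, then for every $2\leq r\leq\infty$ there is a $C^2$-open
and $C^r$-dense set of $g\in\mathscr V^r$ such that every symplectomorphism
$g'$ sufficiently $C^2$-close to $g$
\begin{enumerate}[leftmargin=0.9cm]
\item[-] is topologically mixing on $\Delta_{g'}$, and
\item[-] has a horseshoe with homoclinic tangencies in $\Delta_{g'}$ of all
the codimensions $1,\dots,m$.
\end{enumerate}
\end{mainthm}

The range of codimensions is optimal, and neither exactness in (i) nor
compactness of $M$ can be omitted (\S\ref{ss:sharp}). The persistence of the
tangencies is asserted only among symplectomorphisms. We make no claim about
one-parameter families or about the real-analytic topology.

Since we start from an arbitrary element of $\UU^r$, we cannot prescribe its
fiber maps, as is done in~\cite{NP12,BR18}. We use instead many small
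independent perturbations, chosen by averaging over parameters in the spirit
of~\cite{MY01,Zh19,LZ22}. This removes any set of bad initial conditions
whose volume is small enough compared with its scale, and the main task is
to prove such volume bounds. For globalization they come from a touching
ball argument, like that of Bony~\cite{Bo69}, and from a large deviations
version of Brin's recurrence argument~\cite{Br75}. For robustness we amplify
a finite amount of expansion until every Lagrangian plane in the center can
be expanded. The resulting property is related to the SH properties
of~\cite{PS06,Pi23}. For the tangencies we use periodic spots, obtained for
surface maps in~\cite{GT10}, and the idea of~\cite{BR17} of building a
blender in a Grassmannian bundle.

In \S\ref{sec:skew} we describe the skew-products and the perturbation
tools. Globalization is proved in \S\ref{sec:glob}, Theorem~\ref{thmA} in
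\S\ref{sec:trans} and Theorem~\ref{thmB} in \S\ref{sec:tang}.

\section{Symbolic skew-products and perturbations}\label{sec:skew}

\subsection{The invariant lamination}
We use the following standard facts about normal hyperbolicity.

\begin{prop}[\cite{HPS77,Fe77,PSW97,DLS08}]\label{p:HPS}
If $\kappa$ is large and $\UU$ is small, the following holds for $g\in\UU$.
\begin{enumerate}[leftmargin=0.8cm]
\item The set $\Delta_g$ lies in the interior of $U\times M$. It is a
disjoint union of leaves $M_x$, $x\in\Lambda$, with $g(M_x)=M_{F(x)}$. The
leaf $M_x$ consists of the points whose orbits shadow the $f_0$-orbit of
$\{x\}\times M$. It is a graph over $M$, is $C^1$-close to $\{x\}\times M$,
and depends continuously on $(x,g)$ in the $C^1$ topology.
\item There is a partially hyperbolic splitting
$E^{ss}\oplus E^c\oplus E^{uu}$ with $E^c=TM_x$. The local stable manifold
$W^s_{loc}(M_x)$ is fibered by strong stable manifolds, with projection
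$\pi^s_x$ onto $M_x$. The same holds for $W^u_{loc}(M_x)$ and $\pi^u_x$.
\item If $g$ is $C^j$, $2\leq j\leq5$, these manifolds are $C^j$ and the
projections are $C^{j-1}$. The bounds are uniform in $x$ and in a
$C^j$-neighborhood of $g$.
\item If $g\in\UU^2$, then $\omega_x=\omega|M_x$ is symplectic,
$E^{ss}\oplus E^{uu}$ is the symplectic orthogonal of $E^c$, and
$\omega|W^{*}_{loc}(M_x)$ is the pull-back of $\omega_x$ by $\pi^*_x$, for
$*=s,u$.
\end{enumerate}
\end{prop}

We identify each leaf with $M$ by projection. If $x'\in W^s(x)\cap\Lambda$,
sliding along strong stable manifolds gives the \emph{holonomy}
$H^s_{x,x'}:M_x\to M_{x'}$. Unstable holonomies $H^u_{x,x'}$ are defined in
the same way. Holonomies commute with the dynamics, and they are symplectic
for $g\in\UU^2$.

\subsection{Coding and scattering maps}
The set $\Lambda$ contains a non-trivial locally maximal mixing subshift of
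finite type. Hence, for every large $k$, it contains a locally maximal set
$\Lambda_0$ of $F^k$ which is conjugate to the shift $\tau$ on
\[
 \Sigma=\{0,1,2,3,4\}^{\mathbb Z},
\]
and whose iterates $F^i(\Lambda_0)$, $0\leq i<k$, are disjoint. We fix such a
$k$. In case (ii) of Theorem~\ref{thmB} we take it to be a large prime, so
that the $k$-th powers of the eigenvalues of the elliptic point are
distinct. Over $\Lambda_0$, the map $f=g^k$ is a skew-product on
$\Sigma\times M$, and we write
\[
 f^n(\xi,y)=(\tau^n\xi,\phi^n_\xi(y)).
\]
Let $p$ be the zero sequence and $T=\phi_p$.

The \emph{past} of $\xi$ is $(\xi_i)_{i<0}$ and its \emph{future} is
$(\xi_i)_{i\geq0}$. We separate them by a dot. A stable holonomy between
sequences with the same future is called \emph{local}, and so is an unstable
holonomy between sequences with the same past. The images of
$z\in\Sigma\times M$ under local holonomies form the sets $W^{ss}_{loc}(z)$
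and $W^{uu}_{loc}(z)$.

Given $\xi$, let $\alpha$ and $\beta$ be obtained by replacing,
respectively, its future and its past by zeros. Put
\[
 \mathbf u_\xi=H^s_{\alpha,p}H^u_{\xi,\alpha},\qquad
 \mathbf s_\xi=H^u_{\beta,p}H^s_{\xi,\beta},\qquad
 \gamma_\xi=\mathbf s_\xi\mathbf u_\xi^{-1}:M_p\to M_p .
\]
Note that $\mathbf u_\xi(y)$ is constant on $W^{uu}_{loc}(\xi,y)$. The
\emph{scattering map} of a finite word $w$ is
\[
 S_w=H^s_{\zeta,p}H^u_{p,\zeta}T^{|w|}:M_p\to M_p,
 \qquad\text{where }\zeta=0^\infty w.0^\infty .
\]
Since holonomies commute with $f$,
\begin{equation}\label{eq:concat}
 S_{0^iw0^j}=T^jS_wT^i,\qquad
 S_{ww'}=S_{w'}\gamma_\xi S_w\quad\text{for }\xi=0^\infty w.w'0^\infty .
\end{equation}
For the same reason, if the future of $\xi$ begins with $w$, then
\begin{equation}\label{eq:fiber}
 \phi_\xi^{|w|}=H^s_{\beta',\xi'}\,\mathbf u_{\beta'}^{-1}\,S_w\,\mathbf s_\xi ,
 \qquad\text{where }\xi'=\tau^{|w|}\xi,\ \ \beta'=\tau^{|w|}\beta .
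\end{equation}

\begin{lem}\label{l:est}
If $\kappa$ is large and $\UU$ is small, there are $\eta>0$ and $\nu>0$ with
$e^{10\eta}\nu<1$ such that the following holds. In (b)--(d) we assume
$g\in\UU^5$, and $C$ is uniform in a $C^5$-neighborhood of $g$.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item Local holonomies depend continuously on the two sequences and on $g$.
This holds in $C^0$ when $g$ varies in $C^1$, and in $C^1$ when $g$ varies
in $C^2$.
\item Local holonomies are bounded in $C^4$. They are $C\nu^n$-close to the
identity in $C^1$ if the two sequences agree on $(-n,n)$.
\item $\|\phi_\xi^{\pm n}\|_{C^2}\leq Ce^{\eta n}$ and
$\|S_w^{\pm1}\|_{C^2}\leq Ce^{\eta|w|}$.
\item If $\xi$ vanishes on $[0,n)$ or on $[-n,0)$, then $\gamma_\xi$ is
$C\nu^n$-close to the identity in $C^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu=\lambda^{k/2}$, $\nu=\mu^{1/5}$ and $e^\eta=\lambda^{-3k/\kappa}$.
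We have $\|D\phi_\xi^{\pm1}\|\leq e^{\eta/3}$, so the chain rule and
Proposition~\ref{p:HPS} give (c) and the first part of (b). A local holonomy
between sequences that agree on $(-n,n)$ moves points by at most $C\mu^n$.
By interpolation it is $C\mu^{n/2}$-close to the identity in $C^1$.

If $\xi$ vanishes on $[0,n)$, then $\gamma_\xi=T^{-j}\gamma_{\tau^j\xi}T^j$
with $j=\lfloor n/2\rfloor$. Its $C^1$-distance to the identity is thus at
most $Ce^{\eta n}\mu^{n/4}\leq C\nu^n$. The other case of (d) is symmetric.

Finally, $H^s_{\xi,\xi'}=\lim(\phi^n_{\xi'})^{-1}\phi^n_\xi$. Consecutive
terms differ by $O(e^{\eta n}\mu^n)$ in $C^0$, and by
$O(e^{3\eta n}\mu^{n/2})$ in $C^1$ if $g$ is $C^2$. These bounds are locally
uniform in $g$, which gives (a).
\end{proof}

\subsection{Symplectic perturbations}\label{ss:pert}
Smooth symplectomorphisms are dense among $C^r$ ones~\cite{Ze77}. When an
exact map is smoothed, the areas $\mathrm A(f_0\sigma,g\sigma)$ stay small,
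and they can be cancelled by composing with the flow of a small symplectic
vector field of $M$. It is therefore enough to approximate a smooth $g$ in
$C^r$, for each finite $r\geq5$. We fix such an $r$.

From now on, a \emph{perturbation} of $g$ is a map $g\circ\psi$, where
$\psi$ is the time-one map of a compactly supported Hamiltonian $h_t$. Its
\emph{size} is $\int_0^1\|h_t\|_{C^{r+1}}\,dt$. Sizes add under successive
perturbations. Perturbations of small size are $C^r$-close to $g$ and
preserve exactness. The constants $C$ and $K$ below are uniform over all
perturbations of small size, and $C$ may change from line to line.

A \emph{cylinder of depth $\ell$} is a subset of $\Sigma$ defined by
prescribing some coordinates in $[-\ell,\ell]$. The next lemma is a uniform
version of the perturbation formula for scattering maps in~\cite{DLS08}.

\begin{lem}[perturbation in a cylinder]\label{l:cyl}
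Let $g\in\UU^r$. There are $d$ and $K>1$ such that, for every cylinder $\CC$
of depth $\ell\geq1$, there are perturbations $g_t$ and symplectomorphisms
$\Theta_{\xi,t}$ of $M_\xi$, for $\xi\in\CC$ and $t\in\mathbb R^d$ with
$|t|\leq K^{-\ell}$, with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item The perturbation $g_t$ has a smooth Hamiltonian and size at most
$K^\ell|t|$. It does not change the leaves, fiber maps and holonomies over
orbits which avoid $\CC$.
\item Suppose that the orbit of $\xi$ is in $\CC$ only at time $0$, and that
the orbits of $\xi^-\in W^u(\xi)$ and $\xi^+\in W^s(\xi)$ avoid $\CC$. Then
$H^s_{\xi,\xi^+}H^u_{\xi^-,\xi}$ is replaced by
$H^s_{\xi,\xi^+}\Theta_{\xi,t}H^u_{\xi^-,\xi}$.
\item We have $\Theta_{\xi,0}=\id$, and $(t,y)\mapsto\Theta_{\xi,t}(y)$ is
bounded in $C^4$. The map $t\mapsto j^1\Theta_{\xi,t}(y)$ is a submersion
into the manifold of symplectic $1$-jets with source $y$. All this is
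uniform in $\CC$, $\xi$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix smooth functions $h_1,\dots,h_d$ on $M$ whose $2$-jets span at every
point. Let $\psi_t$ be the time-one map of $h_t=\sum t_ih_i$, regarded as a
function on $N\times M$. For small $t$ the intersection
\[
 M_{\xi,t}=W^u_{loc}(M_\xi)\cap\psi_t^{-1}W^s_{loc}(M_\xi)
\]
is transverse and $C|t|$-close to $M_\xi$. Define
$\Theta_{\xi,t}=\pi^s_\xi\circ\psi_t\circ(\pi^u_\xi|M_{\xi,t})^{-1}$. By
Proposition~\ref{p:HPS} it is symplectic and bounded in $C^4$. Its
derivative in $t_i$ at $t=0$ is the $E^c$-component of the Hamiltonian
vector field of $h_i$. This component is the Hamiltonian vector field of
$h_i$ on $(M_\xi,\omega_\xi)$. This proves (c).

Since $f^{\pm1}$ are Lipschitz, the leaves over $\CC$ are at distance at
least $K_0^{-\ell}$ from the other leaves over $\bigcup_iF^i(\Lambda_0)$,
for some $K_0$. Take a smooth function $\chi$ equal to $1$ on the
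$K_0^{-\ell}/3$-neighborhood of the former and to $0$ on that of the latter,
with $\|\chi\|_{C^{r+1}}\leq CK_0^{(r+1)\ell}$. Let $g_t$ be the
perturbation with Hamiltonian $\chi h_t$. Then (a) holds for large $K$.

In the situation of (b), let $z\in M_{\xi,t}$. The time-one map of
$\chi h_t$ sends $z$ to $\psi_t(z)$. The backward $g$-orbit of $z$ and the
forward $g$-orbit of $\psi_t(z)$ stay $C|t|$-close to the leaves over the
orbit of $\xi$, so they do not return to the support of $\chi$. They
therefore form a $g_t$-orbit. It is strongly asymptotic to the orbit of
$\pi^u_\xi(z)$ in the past, and to that of $\pi^s_\xi\psi_t(z)$ in the
future. Hence $M_{\xi,t}$ is the new leaf over $\xi$, and (b) follows.
\end{proof}

Call a family $\Theta_t$ \emph{admissible} if it is conjugate to some
$\Theta_{\xi,t}$ by a composition of at most two local holonomies. Let $X$
be a leaf, its bundle of unit covectors, or its bundle of Lagrangian planes.
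Symplectomorphisms act on $X$, and we use the same letter for the action.
The symplectic group is transitive on the fibers of $X$. So, by (c), the map
$t\mapsto\Theta_t(v)$ is a uniform submersion, bounded in $C^2$, for every
$v\in X$. If $t$ is uniformly distributed in the ball of radius
$\rho\leq K^{-\ell}$, it follows that
\begin{equation}\label{eq:prob}
 \operatorname{Prob}\big(\Theta_t(v)\in Y\big)\leq C\rho^{-\dim X}\vol Y
 \qquad\text{for every measurable }Y\subset X.
\end{equation}

\begin{rem}[selection of parameters]\label{r:select}
Suppose that a point $v$ and an admissible family $\Theta_t$ are attached
measurably to each element of a set of finite measure. Say that the element
\emph{fails} if $\Theta_t(v)\in Y$. By~\eqref{eq:prob} and Fubini's theorem,
for some $|t|\leq\rho$ the proportion of elements that fail is at most
$C\rho^{-\dim X}\vol Y$. We may repeat this in a second cylinder on the
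elements that failed, and so on. After $L$ cylinders, the proportion that
failed every time is at most $(C\rho^{-\dim X}\vol Y)^L$. In each
application, Lemma~\ref{l:cyl}(a) ensures that the perturbation in one
cylinder changes neither $Y$ nor the outcome in the other cylinders.
\end{rem}

\subsection{Periodic spots}
For surface maps the next lemma is in~\cite{GT10}.

\begin{lem}\label{l:spot}
Let $P$ be a periodic point of a smooth symplectomorphism $f$. Suppose that
$P$ has exactly $2j>0$ eigenvalues of modulus one, all simple. Then, after
an arbitrarily small perturbation supported near $P$, there are a
$2j$-dimensional symplectic disc $D$ of class $C^{r+5}$ and $a\geq1$ such
that $f^a|D=\id$. The discs $f^i(\overline D)$, $0\leq i<a$, are disjoint
and lie near the orbit of $P$, and $Df^a$ is hyperbolic on the symplectic
orthogonal of $TD$.
\end{lem}

\begin{proof}
First make the $2j$ eigenvalues non-resonant. Take a local center manifold
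$W$ of the return map, with finite smoothness much larger than $r$. It is
symplectic. A compactly supported Hamiltonian on $W$ can be extended so that
its differential vanishes on the symplectic orthogonal of $TW$. The extended
flow preserves $W$ and restricts to the given one. So it suffices to perturb
the return map on $W$, and normal hyperbolicity then gives the last
assertion.

Put this map in Birkhoff normal form to high order, and remove the remainder
near $P$ by cutting off its generating function in a small ball. Near $P$ we
obtain the time-one map of a polynomial $h(I)$ in the actions. After adding
a small quadratic form, $D^2h(0)$ is invertible. There is then a small $I_0$
with positive entries and $\nabla h(I_0)\in2\pi\mathbb Q^j$.

Take a point of the torus $I=I_0$, with minimal period $n_0$. The return map
near this point is the time-one map of $n_0(h(I)-\nabla h(I_0)\cdot I)$,
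which has a non-degenerate critical point at $I_0$. By the Morse lemma and a
cotangent lift, this Hamiltonian is $\frac12\sum\pm J_i^2$, up to a
constant, in Darboux coordinates $(\vartheta,J)$ centered at the point. A
small local perturbation turns the return map near the origin into the
time-one map of
\[
 \tfrac12\sum\pm\big(J_i^2+\eps^2\vartheta_i^2\big),\qquad
 \eps=2\pi/n_1,\quad n_1\text{ a large integer}.
\]
For this linear map every non-zero point has minimal period $n_1$. Let $D$
be a small ball around such a point near the origin.
\end{proof}

\section{Globalization}\label{sec:glob}

The following notion adapts the globalization of~\cite{BR18} to scattering
maps.

\begin{defi}
Let $B\subset M$ be open and non-empty, and let $a\geq1$. We say that $g$ is
\emph{$(B,a)$-globalized} if for every $y\in M$ there is a word $w$ in the
letters $0,1,2$, ending with $0^a$ and of length divisible by $a$, such that
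$S_w(y)\in B$. It is \emph{globalized} if this holds for all $B$ and $a$.
\end{defi}

By compactness finitely many words suffice, so being $(B,a)$-globalized is a
$C^1$-open condition.

\begin{thm}\label{t:glob}
Every $g\in\UU^r$ has arbitrarily small $(B,a)$-globalized perturbations,
with smooth Hamiltonians supported away from the orbit of $M_p$. Every
$g\in\UU^\infty$ has arbitrarily small smooth globalized perturbations.
\end{thm}

The second assertion follows by applying the first to a countable family of
pairs $(B,a)$, with increasing $r$ and rapidly decreasing sizes. The proof
of the first uses two lemmas on the dynamics over
$\Sigma_2=\{0,1\}^{\mathbb Z}$.

\subsection{The holonomy group}
Let $\mathcal H$ be the group generated by the $\gamma_\xi$,
$\xi\in\Sigma_2$.

\begin{lem}\label{l:group}
Let $B$ be a non-empty open set. After an arbitrarily small perturbation in
cylinders not containing $p$, we have $\mathcal H(B)=M$.
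\end{lem}

\begin{proof}
Let $\gamma_j=\gamma_\xi$, where $\xi$ has the letter $1$ at positions
$\pm j$ and $0$ elsewhere. Let $\CC_j=\{\xi_{-j}=\xi_j=1\}$. By
Lemma~\ref{l:cyl}, a perturbation in $\CC_j$ replaces $\gamma_j$ by
$\Theta_t\gamma_j$, with $\Theta_t$ admissible. It does not change
$\gamma_i$ for $i\neq j$.

Let $X$ be the bundle of unit covectors of $M$. Fix $A$ with
$\nu^A<K^{-2}$, then an integer $L>2(A+1)\dim X$, and take $n>L$ large. Put
$\eps=\nu^n$ and
\[
 V(y)=\exp_y^{-1}\gamma_n(y),\qquad
 \mathcal N=\big\{(y,\varphi)\in X:\ |\varphi(V(y))|\leq\sqrt\eps\,|V(y)|\big\}.
\]
By Lemma~\ref{l:est}, $\|V\|_{C^1}\leq C\eps$ for all small perturbations.
Let $Y$ be the $\eps^{A+1}$-neighborhood of $\mathcal N$.

First perturb in $\CC_n$ with $|t|\leq\eps^A$. The size is at most $K^{-n}$.
By~\eqref{eq:prob}, applied to balls in $M$, and Fubini's theorem, we can
choose $t$ so that $\{|V|\leq\eps^{A+1/2}\}$ has volume at most $C\eps^m$.
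Over the other points, the elements of $Y$ satisfy
$|\varphi(V)|\leq C\sqrt\eps\,|V|$. Hence $\vol Y\leq C\sqrt\eps$.

Next perturb in $\CC_1,\dots,\CC_L$, with parameters in a small ball
independent of $n$. By Remark~\ref{r:select} we can make
$\vol\bigcap_{j\leq L}\gamma_j^{-1}Y=O(\eps^{L/2})$. For large $n$ this set
contains no ball of radius $\eps^{A+1}/C$. Since the $\gamma_j$ are
uniformly Lipschitz on $X$, we conclude that
\begin{equation}\label{eq:empty}
 \bigcap_{j\leq L}\gamma_j^{-1}\mathcal N=\emptyset .
\end{equation}

Suppose that the closed invariant set $Z=M\setminus\mathcal H(B)$ is not
empty. Let $\rho_0$ be smaller than half the injectivity radius and such
that $B$ contains a ball of radius $\rho_0$. As $M$ is connected, there are
$o\in M$ and $y\in Z$ with $d(o,Z)=d(o,y)=\rho_0$. The function
$u=d(o,\cdot)-\rho_0$ is non-negative on $Z$ and vanishes at $y$. So
$u_j=u\circ\gamma_j^{-1}$ is non-negative on $Z$ and vanishes at
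$y_j=\gamma_j(y)$. Near $y_j$ it is bounded in $C^2$ and $|du_j|\geq1/C$,
uniformly in $n$.

The bound on $\|V\|_{C^1}$ gives
$\exp_{y_j}^{-1}\gamma_n^{-1}(y_j)=-V(y_j)+O(\eps|V(y_j)|)$. Both points
$\gamma_n^{\pm1}(y_j)$ belong to $Z$, so
\[
 0\leq u_j\big(\gamma_n^{\pm1}(y_j)\big)=\pm\,du_j(V(y_j))+O(\eps|V(y_j)|).
\]
For large $n$ this means that $\gamma_j(y,du(y))\in\mathcal N$ for every
$j\leq L$, which contradicts~\eqref{eq:empty}.
\end{proof}

\subsection{Exponential escape}
Let $\mathbf P$ be the probability on $\Sigma_2\times M$ which projects to
the uniform Bernoulli measure and has the normalized volumes $\omega_\xi^m$
as conditional measures. It is $f$-invariant. Holonomies preserve these
volumes. Hence, under $\mathbf P$, the future of $z$ is a Bernoulli sequence
independent of $W^{uu}_{loc}(z)$, and its past is a Bernoulli sequence
independent of $W^{ss}_{loc}(z)$.

\begin{lem}\label{l:escape}
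Suppose that $\mathcal H(B)=M$. Let $\mathcal V$ be an open neighborhood of
$\{p\}\times B$ in $\Sigma_2\times M$, and let $a\geq1$. Then the measure of
\[
 E_n=\{z:\ f^{ai}(z)\notin\mathcal V\text{ for }0\leq i<n\}
\]
tends to zero exponentially.
\end{lem}

\begin{proof}
Let $N_n(O,z)$ be the number of $0\leq i<n$ with $f^{ai}(z)\in O$. Call an
open set $O$ \emph{rare} if, for every $\eps>0$, the measure of
$\{z\in E_n:N_n(O,z)\geq\eps n\}$ tends to zero exponentially. The set
$\mathcal V$ is rare, and so is a finite union of rare sets. We claim that
the union $\mathcal R$ of all rare sets is invariant under local holonomies.

Let $z_1\in W^{uu}_{loc}(z_0)$ belong to a rare set $O_1$. By continuity of
the holonomies, there are an open set $O\ni z_0$, saturated by local strong
unstable sets, and a word $w$ of length $\ell$, such that every point of $O$
whose future begins with $w$ lies in $O_1$. For $z=(\xi,y)$ put
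\[
 X_i(z)=\mathbf 1_O(f^{ai}z)\,
 \big(\mathbf 1_{\{\xi_{ai}\cdots\xi_{ai+\ell-1}=w\}}-2^{-\ell}\big).
\]
The first factor is determined by $W^{uu}_{loc}(z)$ and
$\xi_0,\dots,\xi_{ai-1}$. Thus the $X_i$, with $i$ in a fixed residue class
modulo $\ell$, are bounded martingale differences. By Azuma's inequality,
outside a set of exponentially small measure,
\[
 N_n(O_1,z)\geq2^{-\ell}N_n(O,z)-2^{-\ell-1}\eps n .
\]
So $O$ is rare. For stable holonomies, apply the same estimate to $f^{-1}$
with the initial point $f^{a(n-1)}(z)$, whose distribution is also
$\mathbf P$. This proves the claim.

Now $\mathcal R$ contains $\{p\}\times\mathcal H(B)=M_p$. Every leaf is
joined to $M_p$ by two local holonomies, so $\mathcal R=\Sigma_2\times M$.
By compactness the whole space is rare, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:glob}]
Take balls $B''\Subset B'\Subset B$, and apply Lemma~\ref{l:group} to $B''$.
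Fix a large $s\geq a$ and let
$\mathcal V=\{\xi_i=0\text{ for }|i|\leq s\}\times B''$. By
Lemma~\ref{l:escape} there is $\eps>0$ such that, for every large $n$, some
$\zeta\in\Sigma_2$ satisfies $\vol(E_n\cap M_\zeta)\leq e^{-\eps n}$.

Fix $L>4m\eta a/\eps$ and a multiple $b>s+L+2$ of $a$. For $1\leq j\leq L$
put
\[
 \xi^j=0^\infty\,2\,0^j\,2\,\zeta_{-s}\cdots\zeta_{-1}.\zeta_0\zeta_1\cdots,
 \qquad R_j=H^s_{\xi^j,\zeta}H^u_{p,\xi^j}T^b:M_p\to M_\zeta .
\]
A perturbation in the cylinder $\{\xi_{-s-j-2}=\xi_{-s-1}=2\}$ composes
$R_j$ with an admissible family. It changes neither the other $R_i$ nor the
dynamics over $\Sigma_2$. By Remark~\ref{r:select}, with parameters in a
small ball independent of $n$, we obtain
\[
 \vol\bigcap_{j\leq L}R_j^{-1}(E_n\cap M_\zeta)=O(e^{-\eps Ln}).
\]
For large $n$ this set contains no ball of radius $e^{-2\eta an}$.

Given $y\in M$, there are therefore $j$ and a point $y'$ within
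$e^{-2\eta an}$ of $y$ such that $f^{ai}(\zeta,R_jy')\in\mathcal V$ for some
$i<n$. By Lemma~\ref{l:est}(c), $\phi^{ai}_\zeta(R_jy)\in B'$. Let $z$ be
the point of $W^{uu}_{loc}(p,y)$ over $\tau^{-b}\xi^j$, and let $w$ consist
of the first $b+ai$ letters of its future. Then $f^{|w|}(z)$ lies in
$W^{ss}_{loc}(f^{ai}(\zeta,R_jy))$, and both sequences vanish on $[-s,s]$.
By~\eqref{eq:fiber} and Lemma~\ref{l:est}(b), the point $S_w(y)$ is within
$C\nu^s$ of $B'$. It thus belongs to $B$ if $s$ was chosen large.
\end{proof}

\section{Robust transitivity}\label{sec:trans}

We first give a criterion in terms of expansion of Lagrangian planes, and
then show that it can be met by a small perturbation.

\subsection{A criterion for robust transitivity}
For a hyperbolic periodic point $P\in\Delta_g$, let $Z^s(P)$ and $Z^u(P)$ be
the closures of $W^s(P)\cap\Delta_g$ and $W^u(P)\cap\Delta_g$. The invariant
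manifolds here are those of the point, not of its orbit.

\begin{lem}\label{l:incl}
Let $g\in\UU$ and let $P\in\Delta_g$ be a hyperbolic fixed point of $g^b$.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item Suppose that the $\omega$-limit set of $z\in\Delta_g$ under $g^b$ is
hyperbolic. Suppose that the unstable manifold of one of its points meets
$W^s(P)$ transversally at a point of $\Delta_g$. Then $z\in Z^s(P)$.
\item If $M_p\subset Z^s(P)\cap Z^u(P)$, then $g$ is topologically mixing on
$\Delta_g$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Inside the local unstable manifold of the leaf of $z$, take a small disc
$D\ni z$ complementary and transverse to the stable manifold of $z$. By the
inclination lemma, $D$ contains a point of $W^s(P)$ whose forward orbit
stays near $\Delta_g$. Its backward orbit also stays near $\Delta_g$, by the
choice of $D$. So this point belongs to $\Delta_g$.

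(b) The set $Z^s(P)$ is invariant under stable holonomies, and
$W^s(p)\cap\Lambda$ is dense in $\Lambda$. Hence $Z^s(P)=\Delta_g$, and
likewise $Z^u(P)=\Delta_g$. Given two open sets that meet $\Delta_g$, take
$z\in W^s(P)\cap\Delta_g$ in the first and $z'\in W^u(P)\cap\Delta_g$ in the
second. Choose $D\ni z$ as in (a), and $D'\ni z'$ in the same way for
$g^{-1}$. For all large $n$, the disc $g^{bn}(D)$ meets $D'$ at a point
whose whole orbit stays near $\Delta_g$. Thus $g^b$ is mixing on $\Delta_g$,
and so is $g$.
\end{proof}

\begin{defi}[expanding words]\label{d:exp}
We say that $g\in\UU^r$ has \emph{expanding words} if there are $n$ and a
finite set $\WW$ of words ending with $0^n$ with the following property. Let
the past of $\xi$ end with $0^n$, and let $E\subset T_yM_\xi$ be Lagrangian.
Then there is $w\in\WW$ such that, for every $\xi'$ with the past of $\xi$
and a future beginning with $w$, the derivative of $\phi_{\xi'}^{|w|}$
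expands all vectors of $DH^u_{\xi,\xi'}(E)$ by a factor at least $2$.
\end{defi}

\begin{prop}\label{p:crit}
Suppose that $g$ has expanding words. Then there is a finite set
$\mathcal P\subset\Sigma\times M$ of hyperbolic periodic points such that,
for every diffeomorphism $g'$ sufficiently $C^1$-close to $g$, their
continuations satisfy $M_p\subset\bigcup_{P\in\mathcal P}Z^s(P)$.
\end{prop}

\begin{proof}
A \emph{link} is a triple $(z,E,w)$ where $z\in\Sigma\times M$, the future
of $z$ begins with $w\in\WW$, and $E\subset E^c(z)$ is a Lagrangian plane
that $Df^{|w|}$ expands by at least $2$. A \emph{chain} is a bi-infinite
sequence of links with $(z_{j+1},E_{j+1})=Df^{|w_j|}(z_j,E_j)$. The chains
form a compact space, and their $f$-orbits form a compact invariant set
$\Gamma$. Along a chain, $E_j$ is uniformly expanded. The quotient
$E^c/E_j$ is dual to $E_j$ through $\omega$, so it is uniformly contracted.
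Hence $\Gamma$ is hyperbolic.

\emph{Claim. Let $O$ be a neighborhood of $\Gamma$. If $g'$ is close to $g$,
then for every $z_0\in M_p$ some $x\in W^{uu}_{loc}(z_0;g')$ has its
$\omega$-limit set under $f'=(g')^k$ in $O$.}

We identify both laminations with $\Sigma\times M$, and take Lagrangian
planes with respect to the forms $\omega_\xi$ of $g$. Choose any such plane
$E_0$ at $z_0$. Given $(z_j,E_j)$, let $w_j$ be the word provided by
Definition~\ref{d:exp} for $g$. Move $z_j$ by the unstable holonomy of $g'$
to the future $w_j0^\infty$, and apply $(f')^{|w_j|}$. Call the result
$z_{j+1}$. Let $E_{j+1}$ be a Lagrangian plane at $z_{j+1}$ closest to the
image of $(z_j,E_j)$ under the same two operations for $g$.

Let $x\in W^{uu}_{loc}(z_0;g')$ have future $w_0w_1\cdots$. Its iterate
$x_j$ at the beginning of $w_j$ lies in $W^{uu}_{loc}(z_j;g')$. Moving
$(z_j,E_j)$ to the leaf of $x_j$ by the holonomy of $g$ gives a link with
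word $w_j$. By Lemma~\ref{l:est}(a), its base point is $o(1)$-close to
$x_j$, and these links satisfy the chain relation up to $o(1)$, uniformly as
$g'\to g$. The claim follows by compactness.

Choose a small compact neighborhood $O_0$ of $\Gamma$ and $\eps>0$ with the
following property. For $g'$ near $g$, the maximal invariant set of $f'$ in
$O_0$ is hyperbolic, and the local stable and unstable manifolds of any two
of its points at distance less than $3\eps$ meet transversally, at a point
of $\Delta_{g'}$. Consider the periodic points of $f$ with orbit in the
interior of $O_0$, and let $\mathcal P$ be a finite invariant $\eps$-dense
subset of them.

Let $O$ be small, let $g'$ be close to $g$, and let $x$ be given by the
claim. The set $\omega(x)$ contains a recurrent point, which lies on a
periodic pseudo-orbit of $f$ near $\Gamma$. By shadowing, this point is
within $3\eps$ of the continuation of a point of $\mathcal P$. By
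Lemma~\ref{l:incl}(a), $x$ belongs to the closed $f'$-invariant set
$\bigcup_{\mathcal P}Z^s(P)$. Finally, given $z\in M_p$, apply this to
$z_0=(f')^i(z)$. The corresponding points $(f')^{-i}(x)$ converge to $z$ as
$i\to\infty$.
\end{proof}

\subsection{Connecting and closing}
The \emph{marker} $q_i$, $i\geq1$, is the word formed by the letter $3$, the
binary digits of $i$, and the letter $4$. Occurrences of markers cannot
overlap, and $\sum_i4^{-|q_i|}<1$. Let $\CC_q$ be the cylinder of sequences
whose past ends with the marker $q$. A perturbation in $\CC_q$ changes $S_w$
only if $q$ occurs in $w$. In particular it keeps a globalized map
globalized.

\begin{lem}\label{l:acc}
Let $g$ be globalized and $a\geq1$. Let $z,x\in\Sigma\times M$, where $x$
has zero past. Then there are $z_n\in W^{uu}_{loc}(z)$ and multiples $k_n$
of $a$ with $f^{k_n}(z_n)\to x$. The future of $z_n$ is a word of length
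$k_n$ in $0,1,2$, beginning with $0^n$, followed by the future of $x$.
\end{lem}

\begin{proof}
Let $(p,y_0)\in W^{uu}_{loc}(x)$, and let $B$ be the $1/n$-ball around
$y_0$. As $g$ is $(B,an)$-globalized, finitely many of the corresponding
sets $S_w^{-1}(B)$ cover $M$. Let $b$ be a large multiple of $a$. For each
of these words $w$, take the point of $W^{uu}_{loc}(z)$ whose future is
$0^bw$ followed by the future of $x$, and let $(\xi,y)$ be its $b$-th
iterate. The point $\mathbf u_\xi(y)$ does not depend on $w$, and
$\mathbf s_\xi(y)$ is $C\nu^b$-close to it by Lemma~\ref{l:est}(d). So, if
$b$ is large, $S_w\mathbf s_\xi(y)\in B$ for some $w$. This choice defines
$z_n$, with $k_n=b+|w|$. The convergence follows from~\eqref{eq:fiber}.
\end{proof}

\begin{lem}[connecting]\label{l:conn}
Let $g$ be globalized. Let $(\pi,y)$ be a point over a periodic sequence,
let $(\pi',y')$ be a periodic point, and let $q$ be a marker occurring in
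neither $\pi$ nor $\pi'$. After an arbitrarily small perturbation in
$\CC_q$, there is $\xi\in W^u(\pi)\cap W^s(\pi')$ with
\[
 H^s_{\xi,\pi'}H^u_{\pi,\xi}(y)=y' .
\]
The sequence $\xi$ has the past of $\pi$, contains $q$ once, and contains no
other markers than those of $\pi$ and $\pi'$. By a further small
perturbation in $\CC_q$, keeping this equality, the derivative of
$H^s_{\xi,\pi'}H^u_{\pi,\xi}$ at $y$ can be changed to any nearby symplectic
linear map.
\end{lem}

\begin{proof}
Let $a\geq|q|$ be a common period of $\pi$ and $(\pi',y')$. Let
$x'\in W^{ss}_{loc}(\pi',y')$ have past $0^\infty q$. Apply
Lemma~\ref{l:acc} to $z=(\pi,y)$ and $x=f^{-a}(x')$. We get points
$(\zeta_n,y_n)=f^{k_n+a}(z_n)$ converging to $x'$. The orbit of $\zeta_n$ is
in $\CC_q$ only at time $0$, and $H^s_{\zeta_n,\pi'}(y_n)\to y'$. By
Lemma~\ref{l:cyl}(c) there are $t_n\to0$ with
$H^s_{\zeta_n,\pi'}\Theta_{\zeta_n,t_n}(y_n)=y'$. By Lemma~\ref{l:cyl}(b),
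the sequence $\xi$ of $z_n$ has the required property for $g_{t_n}$. The
last assertion follows from the same two items.
\end{proof}

\begin{lem}[closing]\label{l:close}
Every $g\in\UU^\infty$ has arbitrarily small smooth perturbations with a
hyperbolic periodic point in $\Sigma\times M$.
\end{lem}

\begin{proof}
We may assume that $g$ is globalized. Take a point $x$ over
$0^\infty.3\,0^\infty$, and apply Lemma~\ref{l:acc} with $z=f(x)$. Both
$x_n=f^{-1}(z_n)$ and $f^{k_n+1}(x_n)$ converge to $x$. The intermediate
iterates have zeroth letter in $\{0,1,2\}$, so they avoid a fixed ball
around $x$. A small perturbation in this ball, sending $f^{k_n+1}(x_n)$ to
$x_n$, creates a periodic orbit. By local maximality it lies in
$\Sigma\times M$.

Perturb its derivative so that the eigenvalues are simple. If some of them
have modulus one, apply Lemma~\ref{l:spot}, and then perturb the derivative
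at a point of $D$ to make it hyperbolic. Finally, smooth the Hamiltonians.
\end{proof}

\subsection{Construction of expanding words}

\begin{thm}\label{t:exp}
Every $g\in\UU^\infty$ has arbitrarily small smooth perturbations with
expanding words.
\end{thm}

By Lemma~\ref{l:close} and Theorem~\ref{t:glob}, we may assume that $g$ is
globalized and has a hyperbolic periodic point $P=(\pi,y_P)$. All further
perturbations will be made in cylinders $\CC_q$, so $(M_p,\omega_p)$ and $T$
will not change. Fix a metric on $M_p$ compatible with $\omega_p$. Let
$\mathcal L$ be the bundle of Lagrangian planes of $M_p$. We give it the
probability measure which is the normalized volume on the base and is
unitarily invariant on the fibers. For $v=(y,E)\in\mathcal L$ and a finite
set of words $\WW$, put
\begin{align*}
 \gain(w,v)&=\min\{|DS_w(y)e|:\ e\in E,\ |e|=1\},\\
 \bad(\WW,R)&=\vol\{v\in\mathcal L:\ \gain(w,v)<R\text{ for all }w\in\WW\}.
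\end{align*}
By Lemma~\ref{l:est}(c), the function $\gain(w,\cdot)$ is
$Ce^{\eta|w|}$-Lipschitz.

\begin{lem}\label{l:lin}
Let $A\in\mathrm{Sp}(2m,\mathbb R)$ and let $\sigma$ be its $m$-th largest
singular value. Then $\sigma\geq1$, and $A$ expands some Lagrangian plane by
at least $\sigma$. The Lagrangian planes containing a unit vector $e$ with
$|Ae|<\eps\sigma$ have measure at most $m\eps$.
\end{lem}

\begin{proof}
Up to unitary factors, $A=\operatorname{diag}(A_0,A_0^{-1})$ on
$\mathbb R^m\oplus i\mathbb R^m$, where $A_0$ is diagonal with entries at
least $\sigma\geq1$. So $|Ae|\geq\sigma|\operatorname{Re}e|$. Write a
Lagrangian plane as $V\mathbb R^m$ with $V$ unitary. The singular values of
$\operatorname{Re}V$ are $|\cos\vartheta_j|$, where the $e^{2i\vartheta_j}$
are the eigenvalues of $V^TV$. Multiplying $V$ by $e^{it}$ preserves the
measure and adds $t$ to each $\vartheta_j$. Averaging over $t$ gives the
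bound $m\frac2\pi\arcsin\eps\leq m\eps$ for $\eps\leq1$.
\end{proof}

In particular, a long stay near $M_p$ contracts few Lagrangian planes:
\begin{equation}\label{eq:wait}
 \bad(\{0^n\},\eps)\leq m\eps\qquad\text{for all }n .
\end{equation}
Call $\WW$ an \emph{$(R,n)$-family} if its words begin with $0^n$ and have
length at most $2n$, and $\bad(\WW,R)\leq1/R$. The first step produces such
families, with no bound on $n$ in terms of $R$.

\begin{lem}\label{l:base}
After an arbitrarily small perturbation there is $i_0$ with the following
property. For every $R\geq1$ and all sufficiently large $n$, there is an
$(R,n)$-family containing no marker $q_i$ with $i>i_0$.
\end{lem}

\begin{proof}
Fix $y_0\in M$ and let $L=m(m+1)/2+1$. Apply Lemma~\ref{l:conn} with $L$
different markers to connect $(p,y_0)$ to $P$ along sequences
$\xi^1,\dots,\xi^L$. Let $F_i\subset T_{y_0}M$ be the pull-back of the
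stable space of $P$ in $E^c$ along the $i$-th connection. These Lagrangian
planes can be moved independently.

The Lagrangian Grassmannian has dimension $L-1$, and non-transversality to a
given plane is an algebraic condition of codimension one. So the tuples
$(E,F_1,\dots,F_L)$ in which $E$ is transverse to no $F_i$ form a set of
dimension at most $(L-1)+L(L-2)<L(L-1)$. We may thus assume that every
Lagrangian $E$ at $y_0$ is transverse to some $F_i$. For such an $i$,
formula~\eqref{eq:fiber} shows that $\gain(w',(y_0,E))\to\infty$ as $w'$
runs through the initial words of the future of $\xi^i$. Let $i_0$ bound the
indices of the markers that occur in the $\xi^i$.

Given $R$, compactness yields a ball $B\ni y_0$ and finitely many of these
initial words $w'$ such that every $v\in\mathcal L$ over $B$ satisfies
$\gain(w',v)\geq4mR^2$ for one of them. Take $a$ large, and finitely many
words $w$ showing that $g$ is $(B,a)$-globalized. For $n\geq\max|ww'|$, let
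$\WW$ consist of all the words $0^nww'$.

Given $y$, choose $w$ with $S_{0^nw}(y)=S_w(T^ny)\in B$. By
Lemma~\ref{l:lin} there is $v=(y,E)$ with $\gain(0^nw,v)\geq1$. Choose $w'$
for the image $S_{0^nw}(v)$. In the formula
$S_{0^nww'}=S_{w'}\gamma S_{0^nw}$, the map $\gamma$ is $C\nu^a$-close to
the identity. Hence $\gain(0^nww',v)\geq mR^2$ if $a$ is large. The $m$-th
singular value of $DS_{0^nww'}(y)$ is then at least $mR^2$. By
Lemma~\ref{l:lin}, this word has gain at least $R$ on the fiber over $y$,
outside a set of measure $1/R$.
\end{proof}

The second step multiplies the gains while reducing the exceptional set.

\begin{lem}[appending]\label{l:app}
Given a small $\delta>0$, there are $K_1$ and $n_*$ with the following
property. Let $v\mapsto w_v$ be a measurable map from
$\Omega\subset\mathcal L$ to a finite set of words. Let $\WW$ and $R>0$
satisfy one of two conditions:
\begin{enumerate}[leftmargin=0.8cm]
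\item[-] $\WW=\{0^n\}$, or
\item[-] $R\geq1$, and the words of $\WW$ begin with $0^n$ and have length
at most $2n$, where $n\geq n_*$.
\end{enumerate}
Let $Q$ be a set of $L$ markers of length at most $\ell$ that occur in none
of these words. Then there is a perturbation in the cylinders $\CC_q$,
$q\in Q$, of size at most $\delta\sum_Q4^{-|q|}$, after which the following
holds. For all $v\in\Omega$ outside a set of volume at most
$(K_1^\ell\bad(\WW,R))^L$, there are $q\in Q$ and $w'\in\WW$ with
\[
 \gain(w_vqw',v)\geq K_1^{-\ell}R\,\gain(w_v,v).
\]
\end{lem}

\begin{proof}
Let $Y$ be the set whose volume is $\bad(\WW,R)$. A perturbation in $\CC_q$
changes neither $Y$ nor the $S_{w_v}$. By Lemma~\ref{l:cyl}(b), applied to
$0^\infty w_vq.0^\infty$, it replaces $S_{w_vq}$ by $\Theta_tS_{w_vq}$ with
$\Theta_t$ admissible. Use Remark~\ref{r:select} with
$|t|\leq\delta(4K)^{-\ell}$. Outside a set of the stated volume, there is
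$q$ with $v'=S_{w_vq}(v)\notin Y$. Choose $w'\in\WW$ with
$\gain(w',v')\geq R$.

By~\eqref{eq:concat} and Lemma~\ref{l:est},
$\gain(w_vq,v)\geq C^{-1}e^{-\eta\ell}\gain(w_v,v)$. Moreover
$S_{w_vqw'}=S_{w'}\gamma S_{w_vq}$. In the first case $\gamma=\id$. In the
second case $\gamma$ is $C\nu^n$-close to the identity, so
$\gain(w',\gamma v')\geq R-Ce^{2\eta n}\nu^n\geq R/2$. Multiplying these
bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Apply Lemma~\ref{l:base} and fix a small $\delta$. We use the markers $q_i$,
$i>i_0$, in order and only once each. The total size of the perturbations
below is therefore at most $\delta$.

\emph{Amplification.} Suppose that we have an $(R,n)$-family $\WW$, with $R$
large and $n\geq n_*$. Suppose that the next eight markers have length at
most $\ell$, where
\begin{equation}\label{eq:short}
 K_1^\ell\leq R^{1/10}\qquad\text{and}\qquad\ell\leq n .
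\end{equation}
Start with $w_v=0^{12n}$. By~\eqref{eq:wait}, its gain is at least $R^{-2}$
outside a set of volume $mR^{-2}$. Now apply Lemma~\ref{l:app} four times,
each time with $\WW$, $R$ and two new markers. Each application discards
volume at most $R^{-9/5}$, multiplies the gain by at least $R^{9/10}$, and
adds at most $3n$ letters. We obtain gain at least $R^{8/5}$ outside a set
of volume $mR^{-2}+4R^{-9/5}\leq R^{-3/2}$. The new words thus form an
$(R^{3/2},12n)$-family.

The markers needed in the $j$-th repetition have length $O(\log(i_0+j+2))$.
Since $i_0$ does not depend on $R$, we can choose $R_0$, and then $n_0$, so
large that Lemma~\ref{l:base} gives an $(R_0,n_0)$-family and
\eqref{eq:short} holds at every repetition. Hence we can obtain an
$(R,n)$-family $\WW$ with
\[
 R=R_0^{(3/2)^j},\qquad n=12^jn_0,
\]
for any $j$. The next $2n^2$ markers have length $O(j)$, so they also
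satisfy~\eqref{eq:short} when $j$ is large. Fix such a large $j$.

\emph{Removal of the exceptional set.} Start with the empty word. Apply
Lemma~\ref{l:app} with $\WW$, $R$ and $n^2$ new markers. Apply it once more
with $\{0^{4n}\}$, the threshold $R^{-1/2}$ and $n^2$ further markers. The
resulting words form a finite set $\WW'$. They end with $0^{4n}$ and have
length at most $8n$, and
\[
 \bad(\WW',R^{3/10})\leq R^{-9n^2/10}+(mR^{-2/5})^{n^2}\leq e^{-n^2}.
\]
Every $v\in\mathcal L$ is therefore within $Ce^{-n^2/\dim\mathcal L}$ of a
point where some word of $\WW'$ has gain at least $R^{3/10}$. The gains are
$Ce^{8\eta n}$-Lipschitz. So for \emph{every} $v\in\mathcal L$ there is
$w\in\WW'$ with $\gain(w,v)\geq R^{3/10}-1$.

\emph{Conclusion.} Let the past of $\xi$ end with $0^{4n}$, and let
$E\subset T_yM_\xi$ be Lagrangian. Choose $w\in\WW'$ for
$v=\mathbf u_\xi(y,E)$. For $\xi'$ as in Definition~\ref{d:exp}, the map
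$\mathbf s_{\xi'}H^u_{\xi,\xi'}$ sends $(y,E)$ to $\gamma_{\xi'}(v)$, which
is $C\nu^{4n}$-close to $v$. Thus
$\gain(w,\gamma_{\xi'}v)\geq R^{3/10}-2$. By~\eqref{eq:fiber}, the
derivative of $\phi^{|w|}_{\xi'}$ expands $DH^u_{\xi,\xi'}(E)$ by at least
$(R^{3/10}-2)/C\geq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
The property in the theorem is $C^1$-open by its definition, so we only need
density. Let $g\in\UU^\infty$. Apply Theorem~\ref{t:exp} and
Proposition~\ref{p:crit}, and then apply them to the inverse map with a much
smaller perturbation. We obtain a finite set $\mathcal P$ of hyperbolic
periodic points such that, $C^1$-robustly,
\[
 M_p\subset\bigcup_{P\in\mathcal P}Z^s(P)\qquad\text{and}\qquad
 M_p\subset\bigcup_{P\in\mathcal P}Z^u(P).
\]
By Theorem~\ref{t:glob} we may also assume that the map is globalized.

Given $P,P'\in\mathcal P$, Lemma~\ref{l:conn} creates a point of
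$W^u(P)\cap W^s(P')$ in $\Sigma\times M$. At this point the two tangent
spaces are $E^{uu}\oplus E$ and $E^{ss}\oplus E'$, where $E$ and $E'$ are
Lagrangian in $E^c$. By the last assertion of that lemma we can make them
transverse. Transverse intersections persist, and they stay in the
lamination by local maximality. So we can treat all ordered pairs in turn.

For every $g'$ that is $C^1$-close to the resulting map,
Lemma~\ref{l:incl}(a) shows that $Z^s(P)$ does not depend on
$P\in\mathcal P$. The same holds for $Z^u(P)$. Both sets therefore contain
$M_p$, and Lemma~\ref{l:incl}(b) finishes the proof. \qed

\section{Robust tangencies}\label{sec:tang}

\subsection{Elliptic points}

\begin{lem}\label{l:ell}
In both cases of Theorem~\ref{thmB}, every $g\in\mathscr V^\infty$ has
arbitrarily small smooth perturbations for which $T$ has an elliptic
periodic point.
\end{lem}

\begin{proof}
In case (ii), $T$ is symplectic and $C^1$-close to $G^k$. By the choice of
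$k$, the elliptic point persists.

Consider case (i). The area $\mathrm A(f_0\sigma,g\sigma)$ depends only on
the homotopy class of $\sigma$ in $U\times M$, so it vanishes for loops in
the leaves. The function $\mathrm A$ is additive and invariant under
symplectomorphisms. Hence $\mathrm A(f_0^k\sigma,g^k\sigma)=0$ for every
loop $\sigma\subset M_p$. Also $\mathrm A(\sigma,f_0^k\sigma)=0$, because
the projection of $\sigma$ to $N$ is a small loop near $p$ and $F^k$
preserves the area it bounds. Thus $\mathrm A(\sigma,T\sigma)=0$.

Write $T(y)=\exp_yV(y)$ and $T_t(y)=\exp_y(tV(y))$, and define a $1$-form on
$M_p$ by
\[
 \theta_y(e)=\int_0^1\omega_p\big(\partial_tT_t(y),DT_t(y)e\big)\,dt .
\]
Its integral over a loop $\sigma$ is $\pm\mathrm A(\sigma,T\sigma)=0$, so
$\theta=dS$ for some function $S$. If $\UU$ is small, then $T$ is
$C^1$-close to the identity and $\omega_p$ is $C^0$-close to the form
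$\omega_M$ of $M$. So $\theta_y$ differs from $\omega_M(V(y),\cdot)$ by a
small multiple of $|V(y)|$. In particular, the critical points of $S$ are
fixed by $T$.

Let $A$ be the derivative of $T$ at a maximum of $S$. The Hessian there is
$\frac12\omega_p((A-I)e,(A+I)e)$. Hence $Z=(A-I)(A+I)^{-1}$ is the
Hamiltonian matrix of a semidefinite quadratic form. Approximate this form
by a definite one with distinct frequencies, with Hamiltonian matrix $Z'$.
Then $A'=(I+Z')(I-Z')^{-1}$ is symplectic, elliptic and close to $A$. A
small perturbation at the fixed point replaces $A$ by $A'$.
\end{proof}

\subsection{An affine model and its realization}
Use coordinates $(u,v)\in\mathbb R^m\times\mathbb R^m$ and put
$\eps_0=1/100$. For a matrix $s$ let $E_s=\{(sv,v):v\in\mathbb R^m\}$. This
plane is Lagrangian when $s$ is symmetric. Let $A_1,\dots,A_{L-1}$ be the
affine symplectic maps
\[
 (u,v)\mapsto\big(2u+\sigma v/2+b,\ v/2\big).
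\]
Here $b$ runs through a finite $\frac14$-dense subset of $\{|b|\leq2\}$, and
$\sigma$ through a finite $\frac{\eps_0}{2}$-dense subset of the symmetric
matrices of norm at most $4\eps_0$. We take $b=0$ and $\sigma=0$ for $A_1$.
Finally, let $A_L(u,v)=(-v,u)$. Put
\[
 \mathcal Q=\{|u|,|v|\leq10\},\qquad
 \mathcal B=\{(u,v,E_s):\ |u|,|v|\leq1,\ \|s\|\leq\eps_0\}.
\]
The maps $A_i$ with $i<L$ have two properties.
\begin{enumerate}[label=(M\arabic*),leftmargin=1.2cm]
\item Each of them maps $\mathcal Q$ across itself in a Markov way. It
strictly preserves and expands the cone $|\dot v|\leq|\dot u|$, and its
inverse does the same to the cone $|\dot u|\leq|\dot v|$.
\item Every element of $\mathcal B$ with $s$ symmetric is sent by one of
them to an element with $|u|,|v|\leq\frac12$ and $\|s\|\leq\frac{\eps_0}2$.
\end{enumerate}
For (M2), note that $E_s$ is sent to $E_{4s+\sigma}$, and choose $b$ close
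to $-2u$ and $\sigma$ close to $-4s$.

Given words $W_1,\dots,W_L$, call a sequence a \emph{junction} if its past
and its future are concatenations of these words, either infinite or
completed by zeros.

\begin{prop}\label{p:real}
Let $g\in\UU^\infty$, suppose that $T$ has an elliptic periodic point, and
let $\eps>0$. After an arbitrarily small perturbation, there are words
$W_1,\dots,W_L$, whose concatenations are uniquely decipherable, and a chart
of $M$ in which the following holds on $\mathcal Q$.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item Local holonomies between junctions are $\eps$-close to the identity in
$C^1$. At a junction $\xi$, a fixed multiple of $\omega_\xi$ is $\eps$-close
to the standard form.
\item If $W_i$ is the first word in the future of a junction $\xi$, then
$\phi_\xi^{|W_i|}$ is $\eps$-close to $A_i$ in $C^1$.
\end{enumerate}
\end{prop}

\begin{proof}
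Apply Lemma~\ref{l:spot}. The orbit of $D$ stays near $M_p$, so $D$ is an
open subset of $M_p$, and $T^a=\id$ on $D$. We regard $D$ as a Darboux ball
centered at $0$. Choose $y_0\in D$ and disjoint balls
$B_1,\dots,B_L\subset D\setminus\{y_0\}$. By Theorem~\ref{t:glob}, after a
perturbation supported away from $M_p$ there are words $w_i$ with
$y_i=S_{w_i}(y_0)\in B_i$. Each $w_i$ contains a non-zero letter, since the
$T$-orbit of $y_0$ does not meet $B_i$.

Take a short vector $e$ and put $x_i=-ie$ for $-1\leq i\leq L$. Let
$\Phi_0^t$ be a Hamiltonian flow, compactly supported in $D$, whose vector
field equals $e$ near the segment $[x_L,x_{-1}]$. Compactly supported
symplectomorphisms of $D$ can take any prescribed symplectic $1$-jets at
finitely many points, provided that the targets are distinct. So there is
such a map $\Psi$ with $\Psi(x_{-1})=y_0$ and $\Psi(x_i)=y_i$ for $i\geq1$,
and such that
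\[
 G_i=\Phi_0^i\,\Psi^{-1}S_{w_i}\Psi\,\Phi_0^1
\]
has derivative $DA_i$ at its fixed point $0$. Now compose $\Psi$ on the
right with a symplectomorphism that is the translation by $-\rho A_i(0)$
near $x_i$, for $i\geq1$, and the identity near $x_0$ and $x_{-1}$. This
adds $\rho A_i(0)$ to $G_i$ near $0$. The maps $\rho^{-1}G_i(\rho\,\cdot)$
then converge to $A_i$ in $C^1$ on compact sets as $\rho\to0$. Fix a small
$\rho$, and use the chart $\Psi(\rho\,\cdot)$.

Let $\Phi^t=\Psi\Phi_0^t\Psi^{-1}$. Extend its Hamiltonian to a small
neighborhood of its support as in the proof of Lemma~\ref{l:spot}, and
perturb by the time-$1/n$ map. The size is $O(1/n)$, the leaf $M_p$ is
unchanged, and now $T^a=\Phi^{1/n}$ on $D$. Put
\[
 W_i=0^{an}\,w_i\,0^{ani}.
\]
By~\eqref{eq:concat}, $S_{W_i}=\Phi^iS_{w_i}\Phi^1$ on $\mathcal Q$. As
$n\to\infty$, the maps $S_{w_i}$ converge in $C^1$ to the unperturbed ones,
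by Lemma~\ref{l:est}(a). So $S_{W_i}$ is close to $A_i$ in our chart.
Junctions vanish on $(-n,n)$, so (a) and (b) follow for large $n$ from
Lemma~\ref{l:est}(b) and~\eqref{eq:fiber}. In a concatenation, the long
block of zeros after $w_i$ has length $an(i+1)+O(1)$, which determines $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Again only density needs a proof. Let $g\in\mathscr V^\infty$. Apply
Lemma~\ref{l:ell}, and then Proposition~\ref{p:real} with a small $\eps$. By
Lemma~\ref{l:est}(a), the conclusions of that proposition are $C^2$-open. So
we may smooth the Hamiltonians and make the perturbation of
Theorem~\ref{thmA} without losing them. All these perturbations stay in
$\mathscr V^r$. It remains to show that a $C^2$-symplectomorphism satisfying
(a) and (b) has the required tangencies.

By (M1), over each bi-infinite concatenation of $W_1,\dots,W_{L-1}$ there is
exactly one orbit that lies in $\mathcal Q$ at all the junctions. These
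orbits form a horseshoe $\Gamma$. Let $P\in\Gamma$ be the periodic point
over $\cdots W_1.W_1\cdots$. It is close to the origin, and its unstable
space in $E^c$ is close to $\{v=0\}$.

Take the point of $W^{uu}_{loc}(P)$ with future $W_L0^\infty$, and let $z_0$
be its image under $f^{|W_L|}$. Then $z_0\in W^u(P')$ for a point $P'$ in
the orbit of $P$. The Lagrangian plane
\[
 E^+=T_{z_0}W^u(P')\cap E^c
\]
is close to $\{u=0\}$, by the choice of $A_L$. Given $1\leq c\leq m$, choose
a Lagrangian plane $F_0$ close to $E^+$ with $\dim(F_0\cap E^+)=c$. Then
$(z_0,F_0)\in\mathcal B$.

Suppose that $(z_j,F_j)\in\mathcal B$ lies over a junction with zero future,
and that $F_j$ is Lagrangian. By (a), $F_j=E_s$ with $s$ almost symmetric.
By (M2), (a) and (b), there is $i_j<L$ such that the unstable holonomy to
the future $W_{i_j}0^\infty$, followed by $f^{|W_{i_j}|}$, sends $(z_j,F_j)$
to some $(z_{j+1},F_{j+1})\in\mathcal B$. Both maps are symplectic, so
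$F_{j+1}$ is Lagrangian and the induction continues.

Let $Y=H^u(z_0)$ be the point of $W^{uu}_{loc}(z_0)$ with future
$W_{i_0}W_{i_1}\cdots$. At the $j$-th junction, the iterate of
$(Y,DH^uF_0)$ is the image of $(z_j,F_j)$ under a local holonomy, so it is
close to $\mathcal B$. Hence $Y\in W^s(Q)$ for some $Q\in\Gamma$. The
iterates of $DH^uF_0$ stay in the cone $|\dot u|\leq|\dot v|$, so by (M1)
this plane is the stable space in $E^c$. Unstable holonomies preserve
$W^u(P')$. Therefore
\[
 T_YW^s(Q)=E^{ss}\oplus DH^uF_0,\qquad T_YW^u(P')=E^{uu}\oplus DH^uE^+ .
\]
These spaces intersect in $DH^u(F_0\cap E^+)$, which has dimension exactly
$c$. \qed

\subsection{Sharpness}\label{ss:sharp}

\begin{rem}[the codimension]
At a homoclinic point in $\Delta_g$, the two tangent spaces lie in
$E^{uu}\oplus E^c$ and in $E^{ss}\oplus E^c$. Their intersection is an
isotropic subspace of $E^c$. Hence $c\leq m$.
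\end{rem}

\begin{rem}[exactness]
Let $M$ be the product of a circle with the mapping torus of a hyperbolic
matrix in $\mathrm{SL}(2,\mathbb Z)$. Give it the form
$dx\wedge dy+dt\wedge ds$, where $t$ is the suspension coordinate and $s$ is
the coordinate on the circle. The suspension flow $G_\eps$ is symplectic,
and $F\times G_\eps\to F\times\id$ as $\eps\to0$. For $\eps>0$, this product
and all nearby maps have a partially hyperbolic splitting with
two-dimensional center on the lamination. By the previous argument, nearby
symplectomorphisms have no tangency of codimension $2=m$ in $\Delta_g$.
\end{rem}

\begin{rem}[compactness]
Let $M=\mathbb R^2$, and take the product of $F$ with a small non-zero
translation. This map, and every map uniformly close to it, has only
wandering points.
\end{rem}

\end{document}
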